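\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spath}{sp}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof for the Star Unfolding\\ via Quasigeodesic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Itoh, O'Rourke and V\^{i}lcu:
a convex polyhedron unfolds to a simple polygon when it is cut from each
vertex along a shortest path to a quasigeodesic loop $Q$, and along $Q$
except for one suitable segment. Once circular sectors fill the cuts, the
boundary of either half turns backward by less than $\pi$ in total, and
the rest is plane geometry. The proof also covers loops for which the
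supporting segment of the original argument does not exist.
\end{abstract}

\section{Introduction}

The star unfolding of a convex polyhedral surface $\PP$ with respect to a
point is obtained by cutting a shortest path from that point to each
vertex. Aronov and O'Rourke~\cite{AO92} proved that it does not overlap.
Itoh, O'Rourke and V\^{i}lcu~\cite{IOV10} replaced the point by a
quasigeodesic loop $Q$. They unfold the two sides of $Q$ separately and
rejoin them along one segment $s$ of $Q$. Their proof of non-overlap uses
a cut locus to partition one side, closes the parts up into convex
polyhedra by Alexandrov's gluing theorem, and applies to these two
extensions of the theorem of~\cite{AO92}. Kiazyk and Lubiw~\cite{KL16}
later simplified the proof for a point, by an induction along the cut
locus, and carried their method over to a class of geodesic curves that
includes geodesic loops.

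Here we prove the theorem of~\cite{IOV10} (Theorem~\ref{thm:main} below)
with no cut locus, no gluing theorem, no induction, and no appeal to the
point star unfolding. Besides plane geometry we need only the Gauss--Bonnet
formula, and the fact that a proper local homeomorphism from a connected
surface to the plane is a homeomorphism.

One detail of the original statement has to be corrected. There $s$ is
called a \emph{supporting segment}: its line supports both unfolded
halves.\footnote{We refer throughout to the arXiv version
of~\cite{IOV10}.} We will see that every such segment does avoid overlap,
but Section~\ref{sec:example} gives a loop that has none. We therefore
select $s$ by a different rule, which yields a simple polygon for every
$\PP$, every $Q$, and every choice of shortest paths.

The closest precursor of our approach is an earlier report by the same
three authors~\cite{IOV08}. It argues by turning angles, and observes that
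the angles between the cuts arriving at the loop point sum to less than
$\pi$.\footnote{That argument takes a self-crossing convex chain to turn
by at least $4\pi$, whereas any turn above $\pi$ permits a crossing. It
does not appear in~\cite{IOV10}.}
Both~\cite{IOV08} and~\cite{IOV10} fill the cuts with triangles, following
Alexandrov. We fill them with circular sectors, as~\cite{AO92} does for a
point. The resulting disks satisfy a classical criterion of function
theory, due to Paatero~\cite{Paa31} and Kaplan~\cite{Kap52}: an immersed
disk whose boundary never turns back by $\pi$ is embedded. Its exterior is
moreover a union of rays~\cite{Lew58}. We prove the form we need by
extending the immersion outward, a device that Ghomi~\cite[Sec.~5]{Gho14}
has used for edge unfoldings.

\paragraph{Quasigeodesic Loops.}
A \emph{quasigeodesic loop} is a simple closed curve $Q\subset\PP$, made of
finitely many geodesic arcs, that has surface angle at most $\pi$ on each
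side at each of its points, except perhaps at one \emph{loop point} $x$.
It bounds two closed disks $P_1$ and $P_2$, the \emph{halves}. Let their
angles at $x$ be $\alpha$ and $\beta$, numbered so that $\alpha\le\beta$,
and put $\tau=\max(0,\beta-\pi)$. Since $\alpha>0$ and
$\alpha+\beta\le2\pi$,
\begin{equation}\label{eq:tau}
0\le\tau<\pi \qquad\text{and}\qquad \alpha\le\pi-\tau .
\end{equation}
Closed quasigeodesics are the case $\tau=0$.

\paragraph{Some Notation.}
The \emph{curvature} $\omega(v)\in(0,2\pi)$ of a vertex $v$ is $2\pi$ minus
the total angle at $v$. For each vertex $v\notin Q$ fix any shortest path
$\spath(v)$ from $v$ to $Q$. Its length is $\ell(v)$, and its endpoint
$v'\in Q$ is the \emph{projection} of $v$. Mark on $Q$ the projections, the
vertices lying on $Q$, and, if $\tau>0$, the point $x$. The
\emph{segments} of $Q$ are the closed arcs between consecutive marks. We
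write $L$ for the length of $Q$, and identify the plane with $\mathbb C$.

\section{Example and Algorithm}\label{sec:example}

We begin with a loop that has no supporting segment. The proof of the
theorem does not depend on it.

Take a right pyramid over an equilateral triangle, so tall that the total
angle at its apex is less than $\pi$. Push the midpoint of one base edge
slightly outward in the base plane, creating a vertex $v$. Call the new
apex angle $\tau$; for a small enough push, $\tau<\pi$ and
$\omega(v)<\tau/12$. Slit the lateral surface straight from the apex to the
base and lay it flat, as a fan of angle $\tau$. Choose the slit so that the
lateral edge to $v$ makes angle $\tau/12$ with the bisector of the fan.
The other lateral edges then make angles near $-5\tau/12$, $-\tau/12$ and
$\tau/4$ with it. Pick $x$ on the slit, close to the apex, and let $Q$ be
the chord between the two copies of $x$. This is a geodesic loop with
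$\beta=\pi+\tau$.

The lateral edges are the only shortest paths from the base vertices to
the apex. So the shortest paths from those vertices to $Q$ converge to the
lateral edges as $x$ approaches the apex. A shortest path ending inside the
chord would be perpendicular to it, hence parallel to the bisector.
Therefore, for $x$ close enough to the apex, all four base vertices project
to $x$, and $Q$ is a single straight side of the unfolded half $P_2$.
This side is followed by one bank of the cut $\spath(v)$, at interior angle
$\pi/2+\eta$, where $\eta$ is near $\tau/12$ and so exceeds $\omega(v)$.
That bank rises to height $\ell(v)\cos\eta$ above the line of $Q$. The
other bank descends from $v$ by the larger amount
$\ell(v)\cos(\eta-\omega(v))$, and so crosses the line. No segment of $Q$
is supporting.

\paragraph{Algorithm.}
The unfolding has the same three steps as in~\cite{IOV10}, and we give a
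section to each.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Cut each half $P_i$ along its paths $\spath(v)$, obtaining a disk $U_i$.
\item Lay $U_1$ and $U_2$ out in the plane.
\item Join them along a segment $s$ of $Q$.
\end{enumerate}
Our $s$ will be either a supporting segment or one of the two segments
at~$x$.

\section{Shortest Path Cuts}

The following facts are standard (compare~\cite[Lems.~1, 2]{IOV10}).

\begin{lemma}\label{lem:cuts}
Each $\spath(v)$ is a geodesic with no vertex in its interior. It meets $Q$
only at $v'$, where it makes an angle of at least $\pi/2$ with each branch
of $Q$. Two such paths in the same half can meet only at a point of $Q$
where that half has angle greater than $\pi$, that is, only at $x$ in $P_2$.
\end{lemma}
\begin{proof}
A path can be shortened wherever it has an angle less than $\pi$ on one
side, as it must at a vertex, and also if it reaches $Q$ at an acute angle.
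This gives the first two claims.

Suppose $\spath(v_1)$ and $\spath(v_2)$ share a point $p\notin Q$. Then $p$
is interior to both, and their tails from $p$ have equal length. Switching
tails gives another shortest path, which cannot bend at $p$. So the two
paths have the same direction at $p$, and one of $v_1,v_2$ is interior to
the path of the other, a contradiction. If the paths share only their
endpoint, the angle between them is positive, and the angle of the half
there exceeds $\pi/2+\pi/2$.
\end{proof}

Thus $U_1$ and $U_2$ are topological disks with polygonal boundary.

\section{Flattening the Halves}

Into each cut $\spath(v)$ glue a circular sector with center $v$, radius
$\ell(v)$ and angle $\omega(v)$, one bounding radius to each bank. This
enlarges $U_1$ to a disk $K$, and $U_2$ to a disk $D$. Both are
\emph{flat disks}: the angle around every interior point is $2\pi$, and the
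boundary consists of finitely many straight pieces and circular arcs,
meeting at interior angles in $(0,2\pi)$.

A flat disk is simply connected, so it has a \emph{development}, a locally
isometric map to the plane. Traverse the boundary with the disk on the
left, and let $\theta\in\mathbb R$ be the direction of the developed
tangent. It varies continuously along smooth pieces, and jumps by
$\pi-\varphi$ at a corner of interior angle $\varphi$. The corner is
\emph{reflex} if $\varphi>\pi$. By Gauss--Bonnet, $\theta$ gains $2\pi$ in a
full circuit.

\begin{lemma}\label{lem:turn}
On $\partial K$ the direction $\theta$ never decreases. On $\partial D$ it
decreases only by jumps at copies of $x$, and these jumps total $\tau$.
Each end of a circular arc is a smooth point of the boundary or a reflex
corner, and it is a reflex corner if two arcs meet there.
\end{lemma}
\begin{proof}
Along the arc of the sector at $v$, $\theta$ increases by $\omega(v)$.
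At a point of $Q$ where no cut ends, the angle of the half is unchanged.
If a cut ends where the half has angle at most $\pi$, then by
Lemma~\ref{lem:cuts} it is the only one and is perpendicular to both
branches of $Q$, so its arc joins both branches smoothly.

It remains to consider $k\ge1$ cuts ending at $x$ in $P_2$, with
$\beta>\pi$. They divide $\beta$ into positive angles
$\beta_0,\dots,\beta_k$, where $\beta_0,\beta_k\ge\pi/2$. A sector has a
right angle at each end of its arc. So the angles of $D$ at the $k+1$
copies of $x$ exceed $\pi$ by
\[
\beta_0-\tfrac{\pi}{2},\quad \beta_1,\ \dots,\ \beta_{k-1},\quad
\beta_k-\tfrac{\pi}{2}.
\]
These numbers are nonnegative, and their sum is $\beta-\pi=\tau$.
\end{proof}

The next lemma shows that such a disk does not overlap itself. It also
locates free space around the disk, into which we will fit the other half.
A \emph{ray} does not include its starting point.

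\begin{lemma}\label{lem:embed}
Let $F$ be a flat disk on whose boundary $\theta$ decreases by a total of
at most $\tau<\pi$ per circuit. Then its development is one-to-one, so we
may regard $F$ as a subset of the plane.

Further, view $\partial F$ as a path from a point $o$ back to $o$, and let
$m$ and $M$ be the least and greatest values of $\theta$ on this path. Let
$A$ be a closed initial part of the path on which $\theta<m+\pi$. Then for
all small $\eps>0$, $F$ is disjoint from
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] the rays from $o$ with directions in $[M-3\pi+\eps,\ m-\eps]$, and
\item[(b)] the rays from points of $A$ with direction $m-\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
We complete $F$ to a whole plane. The jump at $o$ is less than $\pi$, so
$M>m+\pi$. Within one circuit after taking the value $M$, $\theta$ takes
the value $m$ or $m+2\pi$, so $M\le m+2\pi+\tau$.

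Take $\eps$ so small that $\tau+2\eps<\pi$, and $\theta\le m+\pi-2\eps$ on
$A$. Divide the path into smooth pieces $A_1,\dots,A_n$, on each of which
$\theta$ varies by less than $\eps$, with the end of $A$ among the division
points. Let $M_j$ be the maximum of $\theta$ on $A_1,\dots,A_j$, and put
\[
\psi_j=\max(m-\eps,\ M_j-\pi+\eps).
\]
On $A_j$ we have $M_j-\tau-\eps\le\theta\le M_j$, and therefore
\begin{equation}\label{eq:out}
\psi_j<\theta<\psi_j+\pi\qquad\text{on }A_j .
\end{equation}
Also $\psi_1\le\dots\le\psi_n=M-\pi+\eps<\psi_1+2\pi$. Set
$\psi_{n+1}=\psi_1+2\pi$.

By~\eqref{eq:out}, the rays of direction $\psi_j$ from the development of
$A_j$ are pairwise disjoint, and sweep out a half-strip $S_j$ on its right.
Glue a separate copy of each closed $S_j$ to $F$ along $A_j$. Between $S_j$
and the next half-strip, glue in the planar wedge of directions
$[\psi_j,\psi_{j+1}]$, which may have angle zero. This produces a connected
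surface $\Sigma$ without boundary, to which the development extends.

The extended map is a local homeomorphism. Along each seam, the two
adjacent pieces lie on opposite sides. At a division point, with incoming
and outgoing directions $\theta_-$ and $\theta_+$, the half-strip, the
wedge, the next half-strip and $F$ fill the four angles between
\[
\theta_--\pi\ <\ \psi_j\ \le\ \psi_{j+1}\ <\ \theta_+\ <\ \theta_-+\pi ,
\]
which make exactly one turn. The map is also proper, because $F$ is compact
and each of the finitely many other pieces is mapped homeomorphically onto
a closed set. So it is a covering of the plane, and hence a homeomorphism.

In particular it is one-to-one on $F$, and the images of $F$ and
$\Sigma\setminus F$ are disjoint. The rays in~(a) lie in the wedge at $o$.
Those in~(b) lie in the half-strips along $A$, for which $\psi_j=m-\eps$.
\end{proof}

By Lemmas~\ref{lem:turn} and~\ref{lem:embed}, $K$ and $D$ are planar
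regions bounded by simple closed curves. The region $K$ is convex, since
its boundary turns only to the left. The subsets $U_1\subset K$ and
$U_2\subset D$ are simple polygons.

\section{Joining the Halves}

Given a segment $s$ of $Q$, place $K$ and $D$ so that their copies of $s$
are matched as on $\PP$, with the two regions locally on opposite sides.
We seek an $s$ for which $K\cap D=s$.

A \emph{side} of $K$ or $D$ is a maximal straight piece of its boundary.
At every mark on $Q$, either an arc begins or one half has angle less than
$\pi$. Hence:
\begin{equation}\label{eq:sides}
\text{the sides of $K$ and of $D$ that contain $s$ have only $s$ in common.}
\end{equation}

\subsection{At Most One Reflex Corner}

This case includes all closed quasigeodesics, and all loops for which no
vertex projects to $x$.

\begin{lemma}\label{lem:one}
If $D$ has at most one reflex corner, then $K\cap D=s$ for some supporting
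segment $s$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sides} and the convexity of $K$, it is enough to find a
supporting line of $D$ that meets $D$ in exactly one side; any segment in
that side will do. If $D$ is convex, every side gives such a line.

Otherwise the convex hull of $D$ has a pocket, bounded by a part of
$\partial D$ and by a straight lid on the hull boundary. An extreme point
of the convex hull of a pocket, if not on the lid, is a reflex corner of
$D$. So there is exactly one pocket. Let $pq$ be the whole edge of the hull
of $D$ that contains the lid, and let $\Gamma$ be the rest of the hull
boundary, including $p$ and $q$. Then $\Gamma\subset\partial D$, and
$\Gamma$ contains no reflex corner.

If $\Gamma$ had no straight piece, then by Lemma~\ref{lem:turn} it would
lie in one circular arc, and $\partial D$ would be smooth at $p$ and $q$.
The line $pq$ would then be tangent to a circle at two points, which is
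impossible. So $\Gamma$ contains an edge of the hull, and the line of that
edge is as required.
\end{proof}

\subsection{Several Reflex Corners}

Now $\tau>0$, and we will join the halves next to $x$. The region $K$ lies
in a wedge of angle $\alpha$ at $x$, so we would be done if $D$ avoided
that wedge.\footnote{An empty cone at $x$ is asked for in~\cite{IOV08}, and
a passage suppressed in the arXiv source of that report proposes placing
the convex half in it.}
In general $D$ can enter the wedge. The following bound keeps $K$ away from
the part it enters.

\begin{lemma}\label{lem:narrow}
Place $K$ in the lower half-plane, with $x$ at $0$ and a side at $x$ along
the positive real axis. Let $0<c\le\min(\tau,\pi/2)$, and put
$h(z)=\im(e^{ic}z)$. Then $h\le L\sin c$ on $K$.
\end{lemma}
\begin{proof}
First, $K$ contains the full disk of each of its sectors. Indeed,
collapsing every sector onto its cut along concentric arcs maps $K$ to
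$P_1$ and $\partial K$ to $Q$, and lengthens no path. So each center $v$ is
at distance at least $\ell(v)$ from $\partial K$.

Traverse $\partial K$ clockwise from $0$, with arclength $t$ and unit
tangent $e^{-iu}$, treating corners as arcs of radius zero. Then $u$ grows
from $0$ to $\pi+\alpha$, and the straight pieces have total length $L$.
Let $L'$ be the total length of those with $u>\pi$. The depth $y=-\im z$
satisfies $dy=\sin u\,dt$, and attains its maximum $w$ at $u=\pi$. We claim
that
\begin{equation}\label{eq:width}
w/2\le L'\tan(\alpha/2).
\end{equation}
For $u\ge\pi$ let $R=y/(1-\cos u)$, the radius of the circle that touches
$\partial K$ from the inner side at the current point and also touches the
real axis. It goes from $w/2$ to $0$. On an arc of radius $\ell$, the top of
the full disk has depth $y+\ell\cos u-\ell\ge0$, so $\ell\le R$, and
\[
dR/du=(\ell-R)\cot(u/2)\ge0 .
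\]
On a straight piece, $dR/dt=\cot(u/2)$, which is zero for $u=\pi$ and is
never below $-\tan(\alpha/2)$. This proves~\eqref{eq:width}.

Now $dh=\sin(c-u)\,dt$, and the maximum of $h$ on the convex set $K$ is
attained at $u=c$. Up to that point the straight pieces have total length
at most $L-L'$. The arcs have radii at most $w/2$, since their disks lie in
$K$. Hence
\begin{align*}
\max_K h&\le (L-L')\sin c+\tfrac{w}{2}(1-\cos c)\\
&\le\bigl(L-L'+L'\tan\tfrac{\alpha}{2}\tan\tfrac{c}{2}\bigr)\sin c
\ \le\ L\sin c ,
\end{align*}
where the last step uses $\alpha+c\le\pi$, from~\eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:several}
If $D$ has at least two reflex corners, then $K\cap D=s$ for one of the two
segments $s$ incident to $x$.
\end{lemma}
\begin{proof}
The boundary of $D$ consists of two chains. The chain $N$ is formed by the
arcs of the vertices that project to $x$, and it contains every reflex
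corner. The complementary chain $C$ contains all the segments of $Q$, so
its length is at least $L$.

Start the circuit at the initial point $o$ of $C$, with $\theta=0$. Along
$C$, $\theta$ is nondecreasing and ends at some $T\ge0$. Write the least
and greatest values of $\theta$ on $N$ as $T-a$ and $2\pi+b$. Neither end
of $N$ is a convex corner, so $a,b\ge0$. Reversing the orientation of $\PP$
exchanges the ends of $C$ and exchanges $a$ with $b$. We may thus assume
$a\le b$.

Let $s$ be the first segment of $C$. Put $o$ at $0$ and $s$ along the
positive real axis. Then $K$ is placed as in Lemma~\ref{lem:narrow}, and
lies in the wedge $-\alpha\le\arg z\le0$. We apply Lemma~\ref{lem:embed} to
$D$, for which $m=\min(0,T-a)$. For small $\eps>0$ put
\[
c=\eps-m>0,\qquad h(z)=\im(e^{ic}z).
\]

Between two reflex corners $N$ contains an arc, on which $\theta$ strictly
increases. So the net fall of $\theta$ from its maximum $M$ to the value
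$2\pi$, with which the next circuit starts, is less than $\tau$. For small
$\eps$ this gives $M-3\pi+\eps<\tau-\pi\le-\alpha$. By
Lemma~\ref{lem:embed}(a),
\begin{equation}\label{eq:wedge}
\text{every nonzero $z\in K\cap D$ satisfies $-c<\arg z\le0$.}
\end{equation}

Next we find an initial part $A$ of $C$ on which $\theta<m+\pi$, and whose
endpoint $q$ satisfies, for all small $\eps$,
\begin{equation}\label{eq:reach}
h(q)\ge L\sin c,\qquad\text{with } c\le\min(\tau,\pi/2).
\end{equation}

\emph{Case 1: $a<T$.} Here $m=0$, $c=\eps$ and $T>0$. Let $A$ end just
after $\theta$ first becomes positive, while it is still less than $\pi$.
Then $\im q>0$, so~\eqref{eq:reach} holds for small $\eps$.

\emph{Case 2: $a\ge T$.} On $N$, $\theta$ takes the values $T-a\le0$ and
$2\pi+b$. It takes them in this order, since it cannot fall by $2\pi$. So
it falls by $a$ and later by $b$, whence $a+b\le\tau$ and $a\le\tau/2$.
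Take $A=C$. There $\theta-m\le a<\pi$, and
\[
c\ \le\ c+\theta\ \le\ a+\eps\ <\ \min(\tau,\pi/2)
\]
for small $\eps$. Hence $h(q)=\int_C\sin(c+\theta)\,dt\ge L\sin c$.

\smallskip
In both cases $\theta$ is nondecreasing on $A$, with values in $[0,\pi)$.
So $A$ lies in the closed upper half-plane, and meets the real axis only
in the side of $D$ containing~$s$.

Finally, let $z\in K\cap D$ be nonzero. By~\eqref{eq:wedge},
Lemma~\ref{lem:narrow} and~\eqref{eq:reach},
\[
h(o)=0<h(z)\le L\sin c\le h(q).
\]
So some $p\in A$ has $h(p)=h(z)$; that is, $z=p+re^{-ic}$ with $r$ real.
Here $r\sin c=\im p-\im z\ge0$, and Lemma~\ref{lem:embed}(b) excludes
$r>0$. Thus $z=p$, and this point is on the real axis. It lies on both of
the sides containing $s$, so $z\in s$ by~\eqref{eq:sides}.
\end{proof}

\section{Conclusion}

The three steps combine to give the theorem.

\begin{theorem}\label{thm:main}
Let $\PP$ be the surface of a convex polyhedron and $Q$ a quasigeodesic
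loop on it, and choose any shortest path from each vertex to $Q$. Then $Q$
has a segment $s$ such that $\PP$, cut along these paths and along the rest
of $Q$, unfolds to a simple planar polygon. Moreover, if $Q$ has supporting
segments, leaving any one of them uncut instead also gives an unfolding
with no overlap of interior points.
\end{theorem}
\begin{proof}
The cut surface is the disk obtained by gluing $U_1$ to $U_2$ along $s$. By
Lemmas~\ref{lem:turn} and~\ref{lem:embed}, its development is one-to-one on
each of $U_1\subset K$ and $U_2\subset D$. For the segment of
Lemma~\ref{lem:one} or Lemma~\ref{lem:several}, the two images meet exactly
in $s$. So the whole closed disk is embedded, and its image is a simple
polygon. For an arbitrary supporting segment, the two simple polygons $U_1$
and $U_2$ lie on opposite sides of its line.
\end{proof}

\subsection{Future Work}

The proofs of Lemmas~\ref{lem:cuts}--\ref{lem:embed} apply to one side of
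any simple closed polygonal curve on $\PP$, provided the angles greater
than $\pi$ on that side exceed $\pi$ by less than $\pi$ in total. In
particular, both halves unfold without overlap for the curves with one
exceptional point on each side that are proposed in~\cite{IOV10}. Our
joining argument needs one half to be convex, and we do not know whether
the two halves can always be joined for those curves.

\end{document}
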